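\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title[Monodromy of the factorization problem with intersection]{Monodromy and Quadratures in the Factorization Problem with Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

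\begin{abstract}
Atnagulova and Sokolova reduced a three-parameter family of top-like systems $q_t=[R(q),q]$ to linear equations with variable coefficients. They asked whether the Lie algorithm always integrates these systems in quadratures. We show that it does not, and we determine all finite dimensional $\Z$-graded Lie algebras and all parameters for which the generic solution is Liouvillian. For a simple algebra the system is integrable in quadratures exactly when two parameters coincide, or the component of degree zero is abelian, or the algebra is $\fsl_3$ and the middle parameter is the mean of the other two. The systems with single-valued solutions are also classified for simple algebras. The proofs rest on a study of the monodromy of the linear equation.
\end{abstract}
\maketitle

\section{Introduction}

Let a Lie algebra $\G$ be a vector space direct sum of subalgebras $\G_+$ and $\G_-$, with Lie groups $G_\pm$. The Adler--Kostant--Symes scheme \cite{kon,sts} solves the problem
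$$U_t=[U_+,U],\qquad U(0)=U_0,$$
by the formula $U=AU_0A^{-1}$, where
\begin{equation}\label{aks}
A^{-1}B=\exp(-tU_0),\qquad A\in G_+,\quad B\in G_-.
\end{equation}
Golubchik and Sokolov \cite{gs1} allowed $\G_+$ and $\G_-$ to intersect; see also \cite{gs2,sok}. Then \eqref{aks} determines $A$ only up to a left factor from $G_+\cap G_-$. They find this factor from linear ODEs with variable coefficients.

We recall the application of this method given by Atnagulova and Sokolova \cite{as}. Let
$$\G=\G_0\oplus M\oplus N,$$
where $\G_0$, $\G_+=\G_0+M$ and $\G_-=\G_0+N$ are subalgebras and $M,N$ are $\G_0$-modules. Denote the components of $q$ in $\G_0,M,N$ by $q^0,q^+,q^-$. The main theorem of \cite{as} states that the problem
\begin{equation}\label{main}
q_t=[\alpha_{-1}q^-+\alpha_0q^0+\alpha_1q^+,\;q],\qquad q(0)=q_0,
\end{equation}
reduces to linear ODEs. Its principal special case is that of a $\Z$-graded algebra, where $M$ and $N$ are the sums of the components of positive and of negative degree. The three examples of \cite{as} have enough commuting polynomial symmetries and polynomial first integrals to be integrated in quadratures by the Lie algorithm. That paper ends with the question whether all systems \eqref{main} have this property.

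A reduction to linear equations does not settle the question, since it says nothing about their Galois group. We settle it in the negative and find all integrable graded systems. For a simple algebra with a nontrivial grading, \eqref{main} is integrable in quadratures if and only if one of the following conditions holds:
\begin{itemize}
\item[(A)] two of the numbers $\alpha_{-1},\alpha_0,\alpha_1$ are equal;
\item[(B)] $\G_0$ is abelian;
\item[(C)] $\G=\fsl_3$, $\G_0\cong\mathfrak{gl}_2$ and $2\alpha_0=\alpha_{-1}+\alpha_1$.
\end{itemize}
In the remaining cases quadratures do not suffice, even if all meromorphic functions of $(t,q)$ are regarded as known. For an arbitrary graded algebra, the generic solution is Liouvillian exactly when each simple quotient with a nontrivial grading satisfies (A), (B) or (C).

Positive results on integration by symmetries are known for related systems without intersection, such as the full symmetric Toda system \cite{cst}. We know of no earlier non-integrability result for \eqref{main}. The use of monodromy near a particular solution as an obstruction goes back to Ziglin \cite{zig}. For its Galois form, due to Morales-Ruiz and Ramis, and the non-Hamiltonian version, see \cite{az}. We apply this idea to the linear equation of the factorization method instead of the variational equation.

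In Section 2 we write the Golubchik--Sokolov reduction of \eqref{main} as a single linear equation on the group $G_0$. Section 3, the main part of the paper, shows that the monodromy of this equation is large. The classification is derived in Section 4, and Section 5 contains examples. All algebras are finite dimensional and complex; a real system is to be complexified.

\section{General construction}

We use matrix notation and denote the identity by $E$. Let $G_0$ and $G_\pm$ be the connected groups of $\G_0$ and $\G_\pm$. The next statement is the last step of the construction of \cite{gs1}, applied directly to \eqref{main}.

\begin{theorem}\label{t1}
Let $A(t)\in G_+$, $B(t)\in G_-$ be any smooth solution of
$$A^{-1}B=\exp\big(-(\alpha_1-\alpha_{-1})tq_0\big),\qquad A(0)=B(0)=E,$$
and let $p=\Ad_Aq_0$. Then the solution of \eqref{main} is $q=\Ad_gp$, where $g(t)\in G_0$ is defined by
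\begin{equation}\label{lin0}
g_t=g\,\big((\alpha_0-\alpha_{-1})p^0-(A_tA^{-1})^0\big),\qquad g(0)=E.
\end{equation}
\end{theorem}

\begin{proof}
The factors exist for small $t$ because $\G=\G_++\G_-$. Differentiation gives $A_tA^{-1}-B_tB^{-1}=(\alpha_1-\alpha_{-1})p$, so $(A_tA^{-1})^+=(\alpha_1-\alpha_{-1})p^+$. Since $\Ad_g$ preserves $\G_0$, $M$ and $N$,
$$(gA)_t(gA)^{-1}=(\alpha_0-\alpha_{-1})q^0+(\alpha_1-\alpha_{-1})q^+ .$$
This differs from the first entry of the commutator in \eqref{main} by $\alpha_{-1}q$.
\end{proof}

\begin{corollary}\label{c1}
If $\G_0$ is solvable, then \eqref{main} is solved by the factorization and quadratures.
\end{corollary}

Indeed, \eqref{lin0} is then triangular by Lie's theorem. This covers all the examples of \cite{as}, where $\G_0$ is abelian.

From now on $\G$ is $\Z$-graded. If $\alpha_1=\alpha_{-1}$, then $q^0$ is constant and $q=\exp\big((\alpha_0-\alpha_1)t\ad q^0\big)q_0$. Otherwise a scaling of $t$ brings \eqref{main} to the form
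\begin{equation}\label{norm}
q_t=[q^++sq^0,q],\qquad s=\frac{\alpha_0-\alpha_{-1}}{\alpha_1-\alpha_{-1}}.
\end{equation}
Take the Gauss decomposition
\begin{equation}\label{gauss}
\exp(-tq_0)=A^{-1}DC,\qquad A\in\exp M,\quad D\in G_0,\quad C\in\exp N.
\end{equation}
We call $D$ the \emph{middle factor}. In the adjoint representation \eqref{gauss} is a block triangular decomposition. Thus the factors are rational in the entries of $\exp(-t\ad q_0)$, and meromorphic in $(t,q_0)$. We have $p^0=-D_tD^{-1}$, and Theorem \ref{t1} becomes
\begin{equation}\label{lin}
q=\Ad_{gA}q_0,\qquad g_t=-s\,g\,D_tD^{-1},\qquad g(0)=E.
\end{equation}
For $s=0$ we get $g=E$, and for $s=1$ we get $g=D^{-1}$. Hence in case (A) the solution is a meromorphic function of $(t,q_0)$, elementary in $t$.

\section{Monodromy}

In this section $\G$ is simple, the grading is nontrivial, all groups lie in the adjoint group, and $s\ne0,1$.

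Continuation along a loop in the $t$-plane replaces $g$ by $\rho g$ and $q$ by $\Ad_\rho q$, with a constant $\rho\in G_0$. These elements form the \emph{monodromy group} $\Gamma(q_0)$. For a subgroup $\Gamma\subset G_0$, let $\fl(\Gamma)$ be the complex span of the Lie algebra of its closure in the usual topology.

\begin{theorem}\label{t2}
Let $\fk$ be a simple ideal of $\G_0$.
\begin{itemize}
\item[(a)] If $s\ne1/2$, then $\fl(\Gamma(q_0))\supset\fk$ for all $q_0$ in a nonempty open set.
\item[(b)] If $s=1/2$ and $\G\ne\fsl_3$, then $\fl(\Gamma(q_0))$ is not solvable for all $q_0$ in a nonempty open set.
\end{itemize}
\end{theorem}

We shall perturb a solution of $\fsl_2$ type and obtain monodromy elements close to $E$. Two lemmas reduce the problem to their first order terms. The first is the classical argument of Zassenhaus and Kuranishi; compare \cite[Theorem 2.1]{bg}.

\begin{lemma}\label{l1}
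Let $W_1,\dots,W_r$ lie in a sufficiently small fixed ball about $0$ in $\G_0$. Let $\fm$ be the Lie algebra they generate, and $\Gamma$ the group generated by the $e^{W_j}$. Then every perfect subalgebra of $\fm$ lies in $\fl(\Gamma)$.
\end{lemma}

\begin{proof}
Put $c(W,W')=\log(e^We^{W'}e^{-W}e^{-W'})$. In a small ball this is a convergent Lie series, and $|c(W,W')|\le|W'|/2$. Let $S_1=\{W_j\}$ and $S_{i+1}=\{c(W_j,W):W\in S_i\}$. The algebra $\fl(\Gamma)$ is invariant under $\ad W_j=\log\Ad e^{W_j}$, so $\fm\cap\fl(\Gamma)$ is an ideal of $\fm$. By the closed subgroup theorem it contains $S_i$ for large $i$.

Suppose that $S_{i+1}$ lies in an ideal $\mathfrak a$ of $\fm$, and let $W\in S_i$. The Campbell--Hausdorff formula gives $(e^{\ad W_j}-1)W\in\mathfrak a$. Hence $[W_j,W]\in\mathfrak a$ for all $j$, that is, $S_i$ is central modulo $\mathfrak a$. Descending induction on $i$ shows that $\fm/(\fm\cap\fl(\Gamma))$ is nilpotent.
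\end{proof}

\begin{lemma}\label{l2}
Let $\mathcal P$ be one of the following properties of a subalgebra of $\G_0$: it is not solvable; it contains $\fk$.
\begin{itemize}
\item[(i)] The tuples $(X_1,\dots,X_r)$ generating a subalgebra with property $\mathcal P$ form an open set.
\item[(ii)] Given such a tuple, suppose that for each small $\varepsilon>0$ one of the groups $\Gamma(q_0)$ contains elements $E+\varepsilon X_j+O(\varepsilon^2)$, $j=1,\dots,r$. Then $\fl(\Gamma(q_0))$ has property $\mathcal P$ for all $q_0$ in a nonempty open set.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Non-solvability means that one of certain Lie polynomials in the $X_j$ is nonzero, which is an open condition. For the second property, choose Lie polynomials whose values form a basis of $\fk$, with the first value $W$ semisimple. For a nearby tuple the generated algebra $\fm$ still projects onto $\fk$. Moreover, $\ad W$ has an eigenvalue on $\fk$ which is not an eigenvalue on the complementary ideal of $\G_0$. It is an eigenvalue on $\fm$, and the eigenvector lies in $\fk$. So $\fm\cap\fk$ is a nonzero ideal of $\fk$.

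(ii) Fix a small $\varepsilon$. By (i), the logarithms of the given elements generate an algebra with property $\mathcal P$. The monodromy along finitely many loops is continuous in $q_0$, so this remains true for nearby $q_0$. Now apply Lemma \ref{l1}.
\end{proof}

We next describe the perturbations. Choose a Cartan subalgebra $\fh\subset\G_0$ and simple roots of nonnegative degree. Choose root vectors with $e_\beta^*=e_{-\beta}$, where $X\mapsto-X^*$ is the conjugation of a compact real form. The Dynkin diagram is a connected tree. Hence some simple root $\alpha$ of positive degree is joined to the diagram of $\fk$, and it is joined to exactly one vertex $\beta_0$ of it.

The \emph{level} $\ell(\beta)$ of a root $\beta$ of $\fk$ is its coefficient at $\beta_0$. Levels define a grading $\fk=\bigoplus\fk_\ell$. The spaces $\fk_{\pm1}$ generate a nonzero ideal of $\fk$, and hence $\fk$ itself. We have
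$$\beta(\alpha^\vee)=-a\,\ell(\beta),\qquad a=-\beta_0(\alpha^\vee)\in\{1,2,3\}.$$
Let $e,\alpha^\vee,f$ be the $\fsl_2$-triple of $\alpha$. Then $[f,\fk_{>0}]=[e,\fk_{<0}]=0$.

In \eqref{gauss} we may replace $\exp(-tq_0)$ by any curve $Z(t)=Z_1e^{th}Z_2$ for which $Z(-1)$ has a Gauss decomposition $A_*^{-1}D_*C_*$. Indeed,
$$Z(t)=A_*^{-1}\exp\big(-(t+1)q_0\big)D_*C_*,\qquad q_0=-\Ad_{A_*Z_1}h,$$
so the equation for $g$ only undergoes a shift of $t$. Also $\Gamma(\Ad_\rho q_0)=\rho\,\Gamma(q_0)\rho^{-1}$ for $\rho\in G_0$. Therefore the monodromy group of any $G_0$-valued solution of the new equation is one of the groups $\Gamma(q_0)$.

Let $h\in\fh$, $\alpha(h)=1$, and put $\tau=1+e^t$. A computation with $2\times2$ matrices gives
\begin{equation}\label{base}
Z_0(t):=\exp(f)\,e^{th}\exp(e)=\exp\Big(\frac{e^t}{\tau}\,e\Big)D_0\exp\Big(\frac{e^t}{\tau}f\Big),\qquad D_0=\tau^{-\alpha^\vee}e^{th}.
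\end{equation}
The corresponding solution is $g_0=\tau^{s\alpha^\vee}e^{-sth}$. We use the principal branch of powers of $\tau$ in the half-plane $\operatorname{Re}t<0$. For $j\in\Z$ let $\sigma_j$ be the loop which starts at $-1$, approaches $(2j+1)\pi i$ within this half-plane, encircles it once in the positive direction, and returns. The monodromy of $g_0$ along each $\sigma_j$ is
$$m=\exp(2\pi i s\alpha^\vee).$$

For a perturbed curve with middle factor $D=kD_0$, the substitution $g=yg_0k^{-1}$ turns the equation for $g$ into
\begin{equation}\label{y}
y_t=(1-s)\,y\Ad_{g_0}(k^{-1}k_t),\qquad y(-1)=E.
\end{equation}
The monodromy along $\sigma_j$ is $\rho_j=y_jm$, where $y_j$ is the value of $y$ at the end of $\sigma_j$. So if $k=E+\varepsilon\zeta+O(\varepsilon^2)$, then
\begin{equation}\label{var}
\rho_{j+1}\rho_j^{-1}=E+\varepsilon X_j+O(\varepsilon^2),\qquad
X_j=(1-s)\Big(\int_{\sigma_{j+1}}-\int_{\sigma_j}\Big)\Ad_{g_0}\zeta_t\,dt.
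\end{equation}
The integrals which occur are Pochhammer's double loop integrals.

\begin{lemma}\label{l3}
For all complex $b$ and $\nu$,
$$\Big(\int_{\sigma_{j+1}}-\int_{\sigma_j}\Big)\tau^{-b}e^{\nu t}dt=\lambda^j\,\frac{-4\pi^2e^{\pi i(2\nu-b)}}{\Gamma(b)\Gamma(1-\nu)\Gamma(1+\nu-b)},\qquad \lambda=e^{2\pi i\nu},$$
where $\Gamma$ is the gamma function. This is nonzero if $b\notin\Z_{\le0}$ and $\nu,\ \nu-b\notin\Z$.
\end{lemma}

\begin{proof}
Both sides are entire, so we may assume $\operatorname{Re}\nu>0$ and $\operatorname{Re}b<1$. Deforming the path through $\operatorname{Re}t=-\infty$, we obtain
$$\int_{\sigma_j}\tau^{-b}e^{\nu t}dt=(1-e^{-2\pi ib})\Big(\lambda^je^{\pi i\nu}\int_0^1x^{\nu-1}(1-x)^{-b}dx-\int_{-\infty}^{-1}\tau^{-b}e^{\nu t}dt\Big).$$
It remains to use the beta integral and the reflection formula.
\end{proof}

We call $\lambda$ the \emph{multiplier} of the term $\tau^{-b}e^{\nu t}$. Suppose that $X_j=\sum_\lambda\lambda^jX^{(\lambda)}$ is a finite sum over distinct multipliers. Then, by the Vandermonde determinant, finitely many $X_j$ span a space containing every component $X^{(\lambda)}$.

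The basic perturbation is
\begin{equation}\label{pert}
Z(t)=\exp(f)\,Ue^{th}V\exp(e),\qquad U\in\exp\fk_{<0},\quad V\in\exp\fk_{>0}.
\end{equation}
If $U=E$, then $k=e^{th}Ve^{-th}$, because this element commutes with $f$. Similarly, if $V=E$, then $Z=Z_0e^{-th}Ue^{th}$ and $k=\tau^{-\alpha^\vee}U\tau^{\alpha^\vee}$. For a root $\beta$ of level $\ell>0$, the choices $V=\exp(\varepsilon e_\beta)$ and $U=\exp(\varepsilon e_{-\beta})$ therefore contribute to $\Ad_{g_0}\zeta_t$ the terms
\begin{equation}\label{terms}
\beta(h)\,\tau^{-sa\ell}e^{(1-s)\beta(h)t}e_\beta
\qquad\text{and}\qquad
-a\ell\,\tau^{(s-1)a\ell-1}e^{(s\beta(h)+1)t}e_{-\beta},
\end{equation}
respectively. First order contributions of simultaneous perturbations add.

\begin{proof}[Proof of Theorem \ref{t2}(a)]
Call $s$ \emph{resonant} if $sa\in\Z$ and either $s>1$ or $s<0$.

\emph{The nonresonant case.} Take $V=\exp(\varepsilon\sum v_\beta e_\beta)$ and $U=\exp(\varepsilon\sum u_\beta e_{-\beta})$, where $\beta$ runs over the roots of level $1$ and all coefficients are nonzero. Let $h$ be generic in the hyperplane $\alpha(h)=1$. Neither $sa$ nor $(1-s)a+1$ lies in $\Z_{\le0}$, so by Lemma \ref{l3} all the terms \eqref{terms} have nonzero integrals. Their multipliers are
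$$e^{2\pi i(1-s)\beta(h)},\qquad e^{2\pi is\beta(h)}.$$
These are pairwise distinct because $s\ne0,\frac12,1$. Hence the $X_j$ span $\fk_1+\fk_{-1}$, and Lemma \ref{l2} applies.

\emph{The resonant case.} Replacing $gA$ by $gA\exp(-tq_0)$ and $t$ by $-t$ reverses the grading, replaces $s$ by $1-s$, and preserves the monodromy group. So we may assume $s>1$. The second term in \eqref{terms} is now entire, and its loop integrals vanish. We shall let its effect accumulate over many periods.

The curve \eqref{pert} lies in the group of the subalgebra generated by $\fh,\fk,e,f$. The degree zero part of this subalgebra is $\fh+\fk$. The element $m$ has finite order and centralizes $\fh+\fk$. Let $\eta>0$ be small, and put
$$h=h_*+\frac{\eta}{2\pi i}h_1,\qquad U=\exp(\eta u_0),\qquad V=\exp(\varepsilon v),$$
where $u_0\in\fk_{<0}$, $v\in\fk_1$, $\alpha(h_*)=1$, $\alpha(h_1)=0$, and $\beta(h_*)=-\ell(\beta)/s$ for all roots $\beta$ of $\fk$.

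First let $\varepsilon=0$. Then
$$k^{-1}k_t=\frac{e^t}{\tau}\Ad(\tau^{-\alpha^\vee})\big(\alpha^\vee-\Ad_U^{-1}\alpha^\vee\big).$$
So the coefficient of \eqref{y} is a combination of terms of the second kind in \eqref{terms}. It is entire, and $\rho_j=m$ for all $j$. The coefficient $\omega=D_tD^{-1}$ has period $2\pi i$. In the left half-plane
$$g(t+2\pi i)=\Lambda g(t),\qquad \Lambda=y(-1+2\pi i)\,e^{-2\pi ish}.$$
For $h=h_*$ the integral of the second term of \eqref{terms} from $-1$ to $-1+2\pi i$ equals
$$-2\pi i\,a\ell\binom{(s-1)a\ell-1}{\ell-1}e_{-\beta}.$$
It is nonzero, since $(s-1)a$ is a positive integer. Also $e^{-2\pi ish_*}$ acts trivially on $\fh+\fk$. Thus on $\fh+\fk$
\begin{equation}\label{Lam}
\Ad_\Lambda=1+\eta\ad(u-sh_1)+O(\eta^2),
\end{equation}
where $u\in\fk_{<0}$ can be prescribed arbitrarily by the choice of $u_0$.

Now differentiate with respect to $\varepsilon$, keeping $g(-1)$ fixed. We get $\rho_j=(E+\varepsilon Y_j+O(\varepsilon^2))m$, where
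$$Y_j=-s\int_{\sigma_j}\Ad_g(\partial_\varepsilon\omega)\big|_{\varepsilon=0}\,dt .$$
The integrand is single-valued. Write $Y_0=L_\eta v$, where the linear map $L_\eta:\fk_1\to\fh+\fk$ is continuous in $\eta$. By \eqref{y} and \eqref{terms}, $L_0$ is multiplication by the number
$$\kappa=\frac{s-1}{s}\int_{\sigma_0}\tau^{-sa}e^{(1-1/s)t}dt.$$
It is nonzero by Lemma \ref{l3}, since $sa$ is a positive integer and $0<1/s<1$.

The element $z=e^{2\pi ih}$ commutes with $e$. Hence $Z(t+2\pi i;V)=Z(t;zVz^{-1})\,z$, and
$$Y_j=\Ad_\Lambda^j\,L_\eta\Ad_z^jv.$$
Take $j=\lfloor x/\eta\rfloor$ with $x\in\R$, and let $\eta\to0$. By \eqref{Lam}, $\kappa^{-1}e^{2\pi ij/s}Y_j$ tends to
$$Y(x)=e^{x\ad(u-sh_1)}\,e^{x\ad h_1}v .$$
It suffices to choose $u,v,h_1$ so that the elements $Y(x)$ generate $\fk$. Indeed, by Lemma \ref{l2}(i), for a fixed small $\eta$ finitely many $Y_j$ then generate an algebra containing $\fk$. Lemma \ref{l2}(ii) applies to the elements $\rho_j^{\,d}$, where $m^d=E$.

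Put $v=\sum_{\ell(\beta)=1}e_\beta$ and $c=v^*$. Choose $h_1$ real, with the values $\beta(h_1)$ on the roots of level $1$ distinct and close to $1$. Define $u$ by $u-sh_1=-se^{-\ad c}h_1$. Then
$$e^{\ad c}\,Y(x)=e^{\ad c_x}v_x,\qquad c_x=e^{-sx\ad h_1}c,\quad v_x=e^{(1-s)x\ad h_1}v .$$
Let $\fm$ be the algebra generated by these elements for all $x$. The term $(\ad c_x)^lv_x$ is a sum of exponentials in $x$ with exponents close to $1-s+ls$. Different $l$ give disjoint sets of exponents. Hence $\fm$ contains $(\ad c_x)^lv_x$ for all $l\ge0$ and all $x$.

We claim that the algebra $\mathfrak s$ generated by $c_x$ and $v_x$ is semisimple. Conjugation by $\exp((s-\frac12)xh_1)$ carries this pair to a pair $w^*,w$. The algebra generated by $w^*$ and $w$ is stable under $*$. It is therefore the sum of its centre and a semisimple ideal, and the Killing form of $\G$ is nondegenerate on the centre. The nilpotent elements $w,w^*$ are orthogonal to the centre, and so are all commutators. Hence the centre is zero.

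The elements $(\ad c_x)^lv_x$ generate a subalgebra of $\mathfrak s$ which is an ideal of codimension at most one. By the claim it equals $\mathfrak s$. Thus $\fm$ contains $c_x$ and $v_x$ for all $x$. These elements span $\fk_{-1}+\fk_1$, so $\fm=\fk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(b)]
For $s=1/2$ the two terms \eqref{terms} of level $1$ still have nonzero integrals. However, they now have the same multiplier $e^{\pi i\beta(h)}$. We consider three cases. In each of them $h$ is generic, and we show that the $X_j$ generate a non-solvable algebra.

\emph{Case 1: the rank of $\fk$ is at least two.} Different roots of level $1$ still give different multipliers. With suitable $u_\beta,v_\beta$, the span of the $X_j$ contains $e_\beta-e_{-\beta}$ for every $\beta$ of level $1$. These elements lie in the compact form. If $\beta_1$ is a simple root of $\fk$ joined to $\beta_0$, the elements with $\beta=\beta_0$ and $\beta=\beta_0+\beta_1$ do not commute. A nonabelian compact Lie algebra is not solvable.

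In the other two cases $\fk=\fsl_2$ has roots $\pm\beta$, where $\beta=\beta_0$.

\emph{Case 2: $a$ is odd.} There is a root $\gamma$, not orthogonal to $\beta$, such that $\gamma\pm\alpha$ are neither roots nor zero. If $a=3$, take $\gamma=3\alpha+2\beta$. If $\beta$ is shorter than $\alpha$, take $\gamma=\alpha+2\beta$. Otherwise $\alpha$ and $\beta$ span a system $A_2$. Since $\G\ne\fsl_3$, it lies in a subsystem $A_3$, $B_3$ or $C_3$ spanned by three simple roots. In standard coordinates with $\beta=\epsilon_1-\epsilon_2$ and $\alpha=\epsilon_2-\epsilon_3$, take $\gamma=\epsilon_1-\epsilon_4$, $\epsilon_1$ or $2\epsilon_1$, respectively.

The degree of $\gamma$ is nonzero, because $\fk$ is an ideal of $\G_0$. Changing the sign of $\gamma$ if necessary, we make it positive. Then either $\gamma\equiv2\beta$ modulo $\alpha$, or $\alpha,\beta,\gamma$ are linearly independent. Choose $\beta'=\pm\beta$ so that $\beta'-\gamma$ is a root.

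For $\xi\in\G$ and $c\in\C$ consider
$$Z(t)=\exp(\varepsilon\xi)\exp(f)\,e^{th}\exp(e_\gamma)\exp(\varepsilon ce_\beta)\exp(e).$$
Since $e_\gamma$ commutes with $e$ and $f$, formula \eqref{base} shows that $D=D_0$ at $\varepsilon=0$, and that
$$\zeta=c\,e^{\beta(h)t}e_\beta+\Big(\exp\ad\Big(-\frac{e^t}{\tau}\,e-e^{\gamma(h)t}e_\gamma\Big)\,\xi\Big)^0 .$$
Let $X'$ and $X''$ be the projections to $\fk$ of the components of $X_j$ with the multipliers $e^{\pi i\beta(h)}$ and $e^{\pi i(2\gamma-\beta')(h)}$. These multipliers are distinct, and neither is constant in $h$.

The coefficient of $e_{-\beta}$ in $X'$ and the coefficient of $e_{\beta'}$ in $X''$ are linear functions of $\xi$. The first is nonzero at $\xi=e_{-\beta-\alpha}$, and the second is nonzero at $\xi=e_{\beta'-\gamma}$. Indeed, the respective integrands are nonzero multiples of
$$\tau^{a/2-2}e^{(1+\beta(h)/2)t}\qquad\text{and}\qquad \tau^{\mp a/2}e^{(\gamma-\beta'/2)(h)t},$$
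and Lemma \ref{l3} applies because $a$ is odd. Fix $\xi$ for which both coefficients are nonzero.

The element $X''\ne0$ does not depend on $c$ and lies in at most two Borel subalgebras of $\fk$. As $c$ varies, $X'$ runs over a line parallel to $e_\beta$. This line lies in no Borel subalgebra, since its points have a nonzero coefficient of $e_{-\beta}$. For generic $c$, therefore, $X'$ and $X''$ generate $\fk$.

\emph{Case 3: $a=2$.} The roots $\alpha,\beta$ define a subalgebra $\mathfrak{sp}_4$, graded by blocks of sizes $1,2,1$, with $\fk$ as the middle block. We use \eqref{base}--\eqref{var} with the long root $\beta+2\alpha$ in place of $\alpha$, and with $h=\frac12\diag(1,\mu,-\mu,-1)$. Put $x=e^{t/2}$, $\Delta=\diag(e^{\mu t/2},e^{-\mu t/2})$, and
$$Z(t)=\begin{pmatrix}1&0&0\\ \xi&E&0\\0&\xi^\flat&1\end{pmatrix}
\begin{pmatrix}x&0&x\\0&\Delta&0\\x&0&x+x^{-1}\end{pmatrix},\qquad
\xi=\sqrt\varepsilon\begin{pmatrix}1\\1\end{pmatrix},\quad \xi^\flat=\pm\sqrt\varepsilon\,(1,\,-1).$$
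The sign is chosen so that the first matrix is symplectic. The corner blocks of the middle factor do not depend on $\varepsilon$. Its middle block is the Schur complement $(E-e^t\tau^{-1}\xi\xi^\flat)\Delta$. Hence the coefficients of $e_{\pm\beta}$ in $\Ad_{g_0}\zeta_t$ are nonzero multiples of $\tau^{-2}e^{(1\mp\mu/2)t}$, and the diagonal part has multiplier $1$. By Lemma \ref{l3} the span of the $X_j$ contains $e_\beta$ and $e_{-\beta}$.
\end{proof}

\section{Integrability in quadratures}

The Lie algorithm ends with an inversion of functions, so it can produce solutions which are not Liouvillian. To exclude it we have to work with first integrals.

Let $\X$ be the sum of $\partial/\partial t$ and the vector field of \eqref{main}. A \emph{first integral} is a function of $(t,q)$ annihilated by $\X$. Let $F_0$ be the field of all meromorphic functions on $\C\times\G$. Consider chains $F_0\subset F_1\subset\dots\subset F_r$ of fields of meromorphic functions on some domain, where $F_{i+1}=F_i(\theta)$ and one of the following holds:
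\begin{itemize}
\item $\theta$ is algebraic over $F_i$;
\item $d\theta$ or $d\theta/\theta$ agrees with a 1-form with coefficients in $F_i$ on the common level sets of finitely many (possibly no) first integrals from $F_i$.
\end{itemize}
A first integral is \emph{obtainable by quadratures} if it belongs to such a field $F_r$. The system is \emph{integrable in quadratures} if some $F_r$ contains $\dim\G$ functionally independent first integrals.

This class of integrals contains the Liouvillian first integrals of \cite{sin,kss}. It also covers the Lie algorithm. There one has commuting independent fields, the first of them being the system itself, which span the tangent spaces to the level sets of known first integrals. The dual 1-forms are closed on these level sets. Their primitives $\theta_1,\theta_2,\dots$ give the missing integrals $\theta_1-t,\theta_2,\dots$.

\begin{theorem}\label{t3}
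Let $\G$ be simple with a nontrivial $\Z$-grading.
\begin{itemize}
\item[(a)] System \eqref{main} is integrable in quadratures if and only if one of the conditions \textup{(A)}, \textup{(B)}, \textup{(C)} holds.
\item[(b)] Every $[\G_0,\G_0]$-invariant polynomial of the initial value $q_0$, regarded as a function of $(t,q)$, is obtainable by quadratures. If \textup{(A)} fails and $2\alpha_0\ne\alpha_{-1}+\alpha_1$, then every first integral obtainable by quadratures is $[\G_0,\G_0]$-invariant.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Construction of integrals.} In case (A), $q_0$ is a meromorphic function of $(t,q)$. Otherwise we use \eqref{norm}. A $[\G_0,\G_0]$-invariant polynomial is a sum of polynomials $P$ with $P(\Ad_\rho q)=\chi(\rho)P(q)$, where $\chi$ is a character of $G_0$. Formula \eqref{lin}, applied backwards in time, gives
$$P(q_0)=\chi(D)^{-s}P(\Ad_Aq),\qquad \exp(tq)=A^{-1}DC.$$
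This function is obtainable by quadratures, and it lies in $F_0$ if $\chi=1$. This proves the first assertion of (b), and integrability in case (B).

In case (C) write $q=\left(\begin{smallmatrix}w&u\\v&r\end{smallmatrix}\right)$, where $w$ is a $2\times2$ block and $r=-\tr w$. Equation \eqref{norm} reads
\begin{equation}\label{sl3}
w_t=uv,\qquad u_t=(s-1)(w-rE)u,\qquad v_t=-s\,v(w-rE).
\end{equation}
Put $J=[w,uv]$. Then $\tr J=\tr wJ=0$, so $wJ+Jw=(\tr w)J$. For $s=1/2$ this gives
\begin{equation}\label{J}
J_t=-\tfrac12\big((w-rE)J+J(w-rE)\big)=\tfrac32\,rJ .
\end{equation}
Hence the entries of the matrix $J/J_{12}$ provide two rational first integrals. They are independent on a generic $G_0$-orbit. The initial values of the $G_0$-invariants $\tr w$, $\det w$, $vu$, $vwu$ are four more independent integrals in $F_0$.

The level sets of these six integrals in $\C\times\G$ have dimension three. Tangent to them are three commuting fields: $\X$, the field $[J/J_{12},q]$, and the field generated by the centre of $\G_0$. They are independent, since $G_0\cong GL_2$ acts freely wherever $u$ and $wu$ are independent. The Lie algorithm gives the last two integrals.

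\emph{Meromorphic integrals.} Suppose that (A), (B) and (C) fail. Let $K_i$ be the field of first integrals in $F_i$. For $\xi\in\G_0$ the vector field $T_\xi=[\xi,q]$ commutes with $\X$, and so preserves $K_0$. Extend $T$ by linearity to $\G_0\otimes K_0$, and put
$$\mathfrak n=\{\xi\in\G_0\otimes K_0:\ T_\xi K_0=0\}.$$
For $\xi,\xi'\in\mathfrak n$ we have $[T_\xi,\X]=0$ and $[T_\xi,T_{\xi'}]=-T_{[\xi,\xi']}$. Thus $\mathfrak n$ is a Lie algebra over $K_0$. It is defined by finitely many linear equations $T_\xi I_l=0$ with $I_l\in K_0$. At a generic point $(t_0,q)$, the values of a basis of $\mathfrak n$ form a basis of
$$\mathfrak n(t_0,q)=\{\xi\in\G_0:\ (T_\xi I_l)(t_0,q)=0\ \text{for all }l\}.$$

Write $I_l=P_l/Q_l$ with entire $P_l$ and $Q_l$; at a generic point $Q_l\neq0$. The function $P_l-I_l(t_0,q)Q_l$ vanishes on the solution through $(t_0,q)$ and on all its continuations. So it vanishes at $(t_0,\Ad_\rho q)$ for all $\rho$ in the closure of $\Gamma(q)$. Differentiating in $\rho$, we obtain
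\begin{equation}\label{incl}
\fl(\Gamma(q))\subset\mathfrak n(t_0,q).
\end{equation}
By Theorem \ref{t2}, $\mathfrak n$ is not solvable. The last term $\mathfrak p$ of its derived series is therefore nonzero and perfect. If $s\ne1/2$, then Theorem \ref{t2}(a), \eqref{incl} and the identity theorem show that $\mathfrak n$ contains every simple ideal of $\G_0$. In that case $\mathfrak p\supset[\G_0,\G_0]$.

\emph{Adjoining quadratures.} We prove by induction on $i$ that $F_i$ is stable under $\X$ and under all $T_\xi$, $\xi\in\mathfrak p$, and that $T_\xi K_i=0$. If $\theta$ is algebraic over $F_i$, the derivations extend and $K_{i+1}$ is algebraic over $K_i$, so the assertion persists.

Let $\theta$ be transcendental. The fields $\X$ and $T_\xi$ are tangent to the level sets of all elements of $K_i$. Hence their values on $d\theta$, respectively on $d\theta/\theta$, lie in $F_i$. This proves stability.

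Suppose that $K_{i+1}\ne K_i$. We use the standard description of new constants in a primitive or exponential extension \cite[Chapter 3 and \S5.1]{bro}. It gives a first integral $I=\theta-\varphi$, respectively $I=\theta^n/\varphi$, with $\varphi\in F_i$ and $n\ne0$, such that $K_{i+1}$ is algebraic over $K_i(I)$. The function $T_\xi I$, respectively $T_\xi I/I$, belongs to $F_i$ and is a first integral. By induction it is annihilated by every $T_{\xi'}$, $\xi'\in\mathfrak p$. In both cases $T_{[\xi,\xi']}I=0$. Since $\mathfrak p$ is perfect, all $T_\xi$ annihilate $I$, and hence $K_{i+1}$.

This completes the induction and the proof of (b). Finally, the centralizer of a generic $q$ is abelian, so $T_\xi\ne0$ for some $\xi\in\mathfrak p$. This field is independent of $\X$. Therefore $K_r$ contains at most $\dim\G-1$ independent functions.
\end{proof}

We now turn to the solutions themselves and drop the simplicity assumption. A function of $t$ is \emph{Liouvillian} if it lies in a field obtained from $\C(t)$ by successively adjoining algebraic elements, integrals and exponentials of integrals. By Kolchin's theorem, a Picard--Vessiot extension lies in a Liouvillian extension if and only if its Galois group has a solvable identity component \cite[\S1.5]{ps}.

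Every simple quotient of a graded Lie algebra inherits the grading, because its kernel is stable under derivations.

\begin{theorem}\label{t4}
Let $\G$ be any $\Z$-graded Lie algebra. If each simple quotient of $\G$ with a nontrivial grading satisfies \textup{(A)}, \textup{(B)} or \textup{(C)}, then the solution of \eqref{main} is Liouvillian for all $q_0$ in a dense open set. Otherwise it is non-Liouvillian for all $q_0$ in a nonempty open set.
\end{theorem}

\begin{proof}
Case (A) was treated in Section 2, so assume that (A) fails. Let $F$ be the field generated over $\C(t)$ by the entries of $\exp(t\ad q_0)$. Consider the equation for $g$ in \eqref{lin} in the adjoint representation. Its Galois group $H$ over $F$ lies in the Zariski closure of $\Ad G_0$ \cite[\S1.4]{ps}. It acts by $g\mapsto\rho g$, $q\mapsto\Ad_\rho q$.

Suppose that the condition holds. We check that the identity component $H^\circ$ acts on each simple quotient through a solvable group.
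\begin{itemize}
\item If the grading of the quotient is trivial, then $g=\exp(stq_0)$ there, which is elementary.
\item In case (B) the image of $H$ is abelian.
\item In case (C) assume $J(0)\ne0$. By \eqref{J}, $J(t)$ is a scalar multiple of $J(0)$, so $H$ preserves the line $\C J(0)\subset\fsl_2$. The stabilizer of this line in $GL_2$ is solvable.
\end{itemize}
The Lie algebra of the Zariski closure of $\Ad G_0$ has its derived algebra in $\ad\G_0$. Hence those of its elements which act trivially on all simple quotients form an algebra whose derived algebra lies in $\ad(\operatorname{rad}\G)$. This algebra is solvable. Thus $H^\circ$ is solvable, and $q$ is Liouvillian.

For the converse, a solution projects to a solution on each quotient. So we may assume that $\G$ is simple, the grading is nontrivial, and (A), (B), (C) fail. Take a regular semisimple $q_0$ in the open set of Theorem \ref{t2}. The elements of $F$ are single-valued, so $\Gamma(q_0)\subset H$, and $H^\circ$ is not solvable. The field $F(q)$ is stable under $H$. It is therefore a Picard--Vessiot extension with group $H/H_1$, where $H_1$ is the subgroup fixing $q(t)$. The group $H_1$ centralizes $q_0$, so its identity component is abelian. Hence $(H/H_1)^\circ$ is not solvable, and $q$ is not Liouvillian.
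\end{proof}

Movable branch points were observed in the examples of \cite{as}. For simple algebras we can say exactly when they are absent.

\begin{corollary}\label{c2}
Let $\G$ be simple with a nontrivial grading, and let the parameters be pairwise distinct. All solutions of \eqref{main} are single-valued if and only if either $\G_0$ is abelian and $s\in\Z$, or $\G=\fsl_2$ and $2s\in\Z$.
\end{corollary}

\begin{proof}
A solution is single-valued exactly when $\Gamma(q_0)$ fixes $q_0$. If (B) and (C) fail, Theorem \ref{t2} rules this out for some regular semisimple $q_0$. In case (C) the curve \eqref{base} has monodromy $m\ne E$. The monodromy remains nontrivial for nearby generic $q_0$, on which $G_0$ acts freely.

In case (B) we have $D=\prod_\alpha\tau_\alpha^{-\alpha^\vee}$, where $\alpha$ runs over the simple roots and the $\tau_\alpha(t,q_0)$ are entire generalized minors. So $\Gamma(q_0)$ lies in the group generated by the elements $\exp(2\pi is\alpha^\vee)$. By \eqref{base}, each of these occurs for an open set of $q_0$. Hence all solutions are single-valued exactly when $s\beta(\alpha^\vee)\in\Z$ for all simple roots $\alpha,\beta$. Unless $\G=\fsl_2$, the Cartan matrix has an entry $-1$.
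\end{proof}

\section{Examples}

\begin{example}
System \eqref{sl3} consists of eight quadratic equations on $\fsl_3$. By Theorem \ref{t3} it is integrable in quadratures exactly for $s=0,\frac12,1$. For instance, the parameters $(\alpha_{-1},\alpha_0,\alpha_1)=(0,2,1)$ give
$$w_t=uv,\qquad u_t=\big(w+(\tr w)E\big)u,\qquad v_t=-2v\big(w+(\tr w)E\big).$$
This system satisfies the hypotheses of the theorem of \cite{as}. No collection of polynomial, or even meromorphic, symmetries and first integrals makes the Lie algorithm applicable to it. At $s=\frac12$ the system is integrable because the direction of $[w,uv]$ is conserved, although its solutions branch.
\end{example}

\begin{example}
The algebra $so(n+1,1)$ has a 3-grading with $\G_0=so(n)\oplus\R$ and $\G_{\pm1}=\R^n$. The cases $n=1$ and $n=2$ are Examples 1 and 2 of \cite{as}, and there $\G_0$ is abelian. For $n\ge3$ the complexified algebra is simple and different from $\fsl_3$, and $\G_0$ is not abelian. Thus, for pairwise distinct parameters, the two examples of \cite{as} are the only members of this series which are integrable in quadratures.
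\end{example}

Two questions remain open. For $s=1/2$ we have proved that the monodromy is not solvable outside cases (B) and (C), but we have not determined the algebra $\fl(\Gamma(q_0))$. For decompositions $\G=\G_0\oplus M\oplus N$ which do not come from a grading, we have only the sufficient condition of Corollary \ref{c1}.

\begin{thebibliography}{99}

\bibitem{kon} B. Kostant, \emph{The solution to a generalized Toda lattice and representation theory}, Adv. Math. \textbf{34} (1979), 195--338.

\bibitem{sts} M. A. Semenov-Tian-Shansky, \emph{What is a classical $r$-matrix?}, Funct. Anal. Appl. \textbf{17} (1983), 259--272.

\bibitem{gs1} I. Z. Golubchik, V. V. Sokolov, \emph{On some generalizations of the factorization method}, Theoret. and Math. Phys. \textbf{110} (1997), 267--276.

\bibitem{gs2} I. Z. Golubchik, V. V. Sokolov, \emph{Generalized operator Yang--Baxter equations, integrable ODEs and nonassociative algebras}, J. Nonlinear Math. Phys. \textbf{7} (2000), 184--197; arXiv:nlin/0003034.

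\bibitem{sok} V. V. Sokolov, \emph{Algebraic structures related to integrable differential equations}, arXiv:1711.10613.

\bibitem{as} R. A. Atnagulova, O. V. Sokolova, \emph{Factorization problem with intersection}, Ufa Math. J. \textbf{6}:1 (2014), 3--11; arXiv:1212.6424.

\bibitem{cst} Yu. B. Chernyakov, G. I. Sharygin, D. V. Talalaev, \emph{Lie--Bianchi integration of the full symmetric Toda system and the Lanczos transform}, arXiv:2611.35904.

\bibitem{zig} S. L. Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I}, Funct. Anal. Appl. \textbf{16} (1982), 181--189.

\bibitem{az} M. Ayoul, N. T. Zung, \emph{Galoisian obstructions to non-Hamiltonian integrability}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 1323--1326; arXiv:0901.4586.

\bibitem{bg} E. Breuillard, T. Gelander, \emph{On dense free subgroups of Lie groups}, J. Algebra \textbf{261} (2003), 448--467.

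\bibitem{sin} M. F. Singer, \emph{Liouvillian first integrals of differential equations}, Trans. Amer. Math. Soc. \textbf{333} (1992), 673--688.

\bibitem{kss} P. Kumbhakar, C. Sahu, V. R. Srinivasan, \emph{Liouvillian first integrals of differential equations: a Galoisian approach}, arXiv:2610.08623.

\bibitem{bro} M. Bronstein, \emph{Symbolic Integration I: Transcendental Functions}, 2nd ed., Springer, 2005.

\bibitem{ps} M. van der Put, M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\end{thebibliography}

\end{document}
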